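\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\geo}{G_E^{(0)}}

\begin{document}

\title[Using supports to decompose Leavitt path algebras]{Using supports to study decomposability of Leavitt path algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field and $E$ an arbitrary graph. Clark, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina determined when the Leavitt path algebra $L_K(E)$ is a direct sum of two nonzero ideals, in terms of $E$ and in terms of the groupoid $G_E$. We give a short proof of their theorem which uses no ideal theory of Leavitt path algebras. First, one coefficient of a convolution product shows that complementary ideals split $\geo$ into two open invariant sets. Then a single test for openness, applied to both sets, gives the conditions on the graph.
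\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L_K(E)$ of a directed graph $E$, defined in \cite{AA,AMP} by generators and relations, is also an algebra of functions: it is the Steinberg algebra of a topological groupoid $G_E$ (\cite{CFST,CS,St1}). Call an algebra \emph{decomposable} if it is the direct sum of two nonzero ideals. Graph criteria for decomposability were found by Hong \cite{Hong} for graph $C^*$-algebras and by Aranda Pino and Nasr-Isfahani \cite{AN} for Leavitt path algebras.

In \cite[Theorem~5.2]{CMMS}, Clark, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina prove that $L_K(E)$ is decomposable exactly when the unit space of $G_E$ has a nonempty proper clopen invariant subset. They also prove that this happens exactly when some hereditary saturated set $H$, with $\emptyset\neq H\neq E^0$, has two properties:
\begin{enumerate}
\item[(a)] an infinite path that avoids $H$ reaches a vertex from which $H$ is inaccessible;
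\item[(b)] a vertex outside $H$ is a breaking vertex of $H$ as soon as $H$ is accessible through infinitely many of the edges it emits.
\end{enumerate}
(The full statement is Theorem~\ref{thm:main} below.) Their proof passes through the lattice of all graded ideals. It uses the theorem that idempotent ideals of $L_K(E)$ are graded, the classification of graded ideals, two further lattice isomorphisms, and a criterion for an open invariant set to be closed.

Here we prove the same theorem from two elementary lemmas. The first (Lemma~\ref{lem:product}) says that if two ideals have zero product, then their supports contain no composable pair. The supports of complementary ideals therefore cut the groupoid in two, and the clopen invariant set appears at once. The second (Lemma~\ref{lem:open}) says when an invariant set is open. Properties (a) and (b) amount to this test for the \emph{complement} of the set of paths determined by $H$. The only outside input is the groupoid model, which is needed to state the theorem.

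Both lemmas have antecedents. Lemma~\ref{lem:product} is a special case, proved by hand, of the reduction to isotropy groups that Steinberg \cite{St2} and Rigby and van den Hove \cite{RH} used to study primeness. The constructions that pass between sets of vertices and sets of paths are those of \cite[Definitions~3.2]{CMMS}. What we add is the observation that these suffice, with no classification of ideals or of open invariant sets. The last section compares the approaches.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Directed graphs.}
Let $E=(E^0,E^1,r,s)$ be a directed graph, of any cardinality. A vertex $v$ is a \emph{sink} if $s^{-1}(v)$ is empty and an \emph{infinite emitter} if $s^{-1}(v)$ is infinite. In both cases it is \emph{singular}; otherwise it is \emph{regular}. A path is a vertex, or a finite or infinite sequence of edges $x=x_1x_2\cdots$ with $r(x_i)=s(x_{i+1})$. We write $x^0$ for its set of vertices, $|x|$ for its length, and $\Path(E)$ and $E^\infty$ for the sets of finite and of infinite paths.

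Let $H\subseteq E^0$. The set of finite paths from $v$ to a vertex of $H$ is denoted by $\Path(v,H)$, and $v$ \emph{connects to} $H$ if this set is nonempty. The set $H$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$, and \emph{saturated} if it contains each regular $v$ with $r(s^{-1}(v))\subseteq H$. Its set of \emph{breaking vertices} is
\[
B_H:=\{v\notin H \mid s^{-1}(v) \text{ is infinite and } 0<|s^{-1}(v)\setminus r^{-1}(H)|<\infty\}.
\]

\medskip
\noindent\textbf{Leavitt path algebras.}
For a field $K$, the $K$-algebra $L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*e'=\delta_{e,e'}r(e),
\]
and to $v=\sum_{s(e)=v}ee^*$ for regular $v$. It is spanned by the elements $\alpha\beta^*$ with $\alpha,\beta\in\Path(E)$ and $r(\alpha)=r(\beta)$.

\medskip
\noindent\textbf{The groupoid and its Steinberg algebra.}
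Let $X$ consist of the infinite paths and of the finite paths that end at a singular vertex. For $\mu\in\Path(E)$, let $Z(\mu)$ be the set of elements of $X$ that begin with $\mu$. It is nonempty, because $\mu$ can be extended either forever or until it ends at a singular vertex. For finite $F\subseteq s^{-1}(r(\mu))$, put $Z(\mu\setminus F):=Z(\mu)\setminus\bigcup_{e\in F}Z(\mu e)$, so that
\begin{equation}\label{eq:cyl}
Z(\mu\setminus F)=(\{\mu\}\cap X)\ \cup\bigcup_{e\in s^{-1}(r(\mu))\setminus F}Z(\mu e).
\end{equation}
The groupoid $G_E$ is the union of the sets
\[
Z(\alpha,\beta):=\{(\alpha x,|\alpha|-|\beta|,\beta x)\mid x\in Z(r(\alpha))\},\qquad r(\alpha)=r(\beta).
\]
Its composable pairs and their products are $(x,k,y)(y,l,z)=(x,k+l,z)$. We identify $x\in X$ with the unit $(x,0,x)$, so $X=\geo$.

We use the following standard description; see \cite[Examples~2.1 and~3.2]{CS} or the survey \cite{Rigby}. The sets $Z(\alpha,\beta)\setminus\bigcup_{e\in F}Z(\alpha e,\beta e)$, with $F\subseteq s^{-1}(r(\alpha))$ finite, form a basis of compact open bisections for a Hausdorff groupoid topology on $G_E$. (A \emph{bisection} is a set on which the first and the third coordinate are each injective.) The subset $X$ is open, and the compact open sets $Z(\mu\setminus F)$ form a basis for it. The \emph{Steinberg algebra} $A_K(G_E)$ is the $K$-span of the characteristic functions $1_B$ of compact open bisections, with product
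\[
(fg)(x,n,z)=\sum_{(i,w)\,:\,(x,i,w)\in G_E} f(x,i,w)\,g(w,n-i,z),
\]
and there is an isomorphism
\begin{equation}\label{eq:pi}
\pi\colon L_K(E)\to A_K(G_E),\qquad \pi(\alpha\beta^*)=1_{Z(\alpha,\beta)}.
\end{equation}

Each $f\in A_K(G_E)$ is locally constant, so $\supp f:=\{\gamma\mid f(\gamma)\neq0\}$ is open. This set is covered by finitely many bisections, so it has only finitely many elements with a given first coordinate.

A set $U\subseteq X$ is \emph{invariant} if $x\in U\Leftrightarrow y\in U$ for all $(x,k,y)\in G_E$. Equivalently, $\mu x\in U\Leftrightarrow x\in U$ for all $\mu\in\Path(E)$ and $x\in Z(r(\mu))$. Complements of invariant sets are invariant. As in \cite{CMMS}, for an open invariant set $U$ we put
\[
I(U):=\{f\in A_K(G_E)\mid y\in U \text{ for all }(x,k,y)\in\supp f\}.
\]

\section{Supports}

In this section we find all direct sum decompositions of $A_K(G_E)$.

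\begin{proposition}\label{prop:summands}
The pairs of ideals $P,Q$ with $A_K(G_E)=P\oplus Q$ are exactly the pairs $I(U),I(X\setminus U)$ with $U\subseteq X$ clopen and invariant. For such $U$, we have $I(U)\neq0$ if and only if $U\neq\emptyset$.
\end{proposition}

The proof rests on the leading coefficient argument that is familiar from polynomial rings.

\begin{lemma}\label{lem:product}
Let $f,g\in A_K(G_E)$, and suppose that $f(x,k,y)\neq0$ and $g(y,l,z)\neq0$. Then $f1_Cg\neq0$ for some compact open set $C\subseteq X$.
\end{lemma}

\begin{proof}
Only finitely many pairs $(i,w)$ satisfy $f(x,i,w)\neq0$, and only finitely many $j$ satisfy $g(y,j,z)\neq0$. So, keeping $x,y,z$ fixed, we may take $k$ and $l$ as large as possible. We may also choose a compact open neighbourhood $C\subseteq X$ of $y$ that contains none of these points $w$ other than $y$. Then
\begin{align*}
(f1_Cg)(x,k+l,z)&=\sum_{i\,:\,(x,i,y)\in G_E} f(x,i,y)\,g(y,k+l-i,z)\\
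&=f(x,k,y)\,g(y,l,z)\neq0,
\end{align*}
because the first factor vanishes for $i>k$ and the second for $i<k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summands}]
Suppose that $A_K(G_E)=P\oplus Q$, and put
\[
S:=\bigcup_{f\in P}\supp f,\qquad T:=\bigcup_{g\in Q}\supp g,\qquad U:=S\cap X,\qquad V:=T\cap X.
\]
These sets are open. Every element of $G_E$ is in the support of some $1_B\in P+Q$, so $S\cup T=G_E$. Since $PQ=QP=0$, Lemma~\ref{lem:product} shows that no element of $S$ is composable with an element of $T$, in either order.

A unit is composable with itself, so $X=U\sqcup V$. If $(x,k,y)\in S$, then neither of the units $x,y$ can be in $T$, so both are in $U$. Likewise, if $(x,k,y)\in T$, then both are in $V$. Hence $U$ and $V$ are clopen and invariant, $P\subseteq I(U)$ and $Q\subseteq I(V)$. Both inclusions are equalities, since $P+Q=A_K(G_E)$ and $I(U)\cap I(V)=0$.

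Conversely, let $U$ be clopen and invariant, and put $V:=X\setminus U$. By invariance and the formula for the product, $I(U)$ and $I(V)$ are ideals, and clearly $I(U)\cap I(V)=0$. A compact open bisection $B$ splits into two compact open bisections, according to whether the third coordinate is in $U$ or in $V$. Thus $1_B\in I(U)+I(V)$, and so $A_K(G_E)=I(U)\oplus I(V)$. Finally, $I(\emptyset)=0$, while $1_C\in I(U)$ for every compact open $C\subseteq U$.
\end{proof}

\section{Open invariant sets}\label{sec:open}

We now turn to the graph; no algebra is involved in this section. For an invariant set $U\subseteq X$, let
\[
H_U:=\{v\in E^0\mid Z(v)\subseteq U\}.
\]
By invariance,
\begin{equation}\label{eq:HU}
Z(\mu)\subseteq U\iff r(\mu)\in H_U .
\end{equation}

\begin{lemma}\label{lem:open}
An invariant set $U\subseteq X$ is open if and only if both of the following hold.
\begin{enumerate}
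\item[\rm(O1)] Each infinite path $x\in U$ has $r(x_n)\in H_U$ for some $n$.
\item[\rm(O2)] Each infinite emitter $v\in U$ emits only finitely many edges that end outside $H_U$.
\end{enumerate}
If $U$ is open and nonempty, then $H_U\neq\emptyset$.
\end{lemma}

\begin{proof}
By \eqref{eq:cyl}, an infinite path $x$ has the neighbourhood basis $\{Z(x_1\cdots x_n)\}_n$, and a finite path $x\in X$ has the neighbourhood basis $\{Z(x\setminus F)\}_F$. By \eqref{eq:cyl} and \eqref{eq:HU}, an infinite path $x\in U$ is therefore interior to $U$ exactly when some $r(x_n)$ is in $H_U$. A finite path $x\in U$ is interior exactly when all but finitely many edges from $r(x)$ end in $H_U$, which is automatic if $r(x)$ is a sink. Since a finite path $x\in X$ is in $U$ if and only if $r(x)$ is, the equivalence follows.

A nonempty invariant set $U$ contains an infinite path, an infinite emitter or a sink. If $U$ is open, then (O1) or (O2) gives a vertex of $H_U$ in the first two cases. In the third, the sink is itself in $H_U$.
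\end{proof}

\begin{proposition}\label{prop:graph}
The space $X$ has a nonempty proper clopen invariant subset if and only if there is a nonempty proper hereditary saturated set $H\subseteq E^0$ with these two properties.
\begin{enumerate}[\rm(a)]
\item Each $x\in E^\infty$ with $x^0\cap H=\emptyset$ has $\Path(r(x_N),H)=\emptyset$ for some $N$.
\item If $v\in E^0$ and $\{e\in s^{-1}(v)\mid \Path(r(e),H)\neq\emptyset\}$ is infinite, then $v\in H\cup B_H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=U\sqcup V$ with $U$ and $V$ nonempty, open and invariant, and put $H:=H_U$. By \eqref{eq:cyl} and \eqref{eq:HU},
\begin{equation}\label{eq:rec}
v\in H\iff r(s^{-1}(v))\subseteq H\ \text{ and }\ (v\text{ is regular or }v\in U).
\end{equation}
So $H$ is hereditary and saturated, and by symmetry so is $H_V$. The two sets are nonempty by Lemma~\ref{lem:open}, and disjoint because no $Z(v)$ is empty. Hence $H$ is proper, and no vertex of $H_V$ connects to $H$.

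A path $x$ as in (a) is not in $U$, by (O1) for $U$. So it is in $V$, and (O1) for $V$ gives $r(x_N)\in H_V$ for some $N$. This proves (a). A vertex $v$ as in (b) is an infinite emitter, and it is not in $V$, by (O2) for $V$. So it is in $U$, and by (O2) for $U$ only finitely many of its edges end outside $H$. If $v\notin H$, then at least one does by \eqref{eq:rec}, and so $v\in B_H$. This proves (b).

Conversely, given $H$, put
\[
U:=\{x\in X\mid x^0\cap H\neq\emptyset\}\cup\{x\in\Path(E)\mid r(x)\in B_H\},\qquad V:=X\setminus U.
\]
As $H$ is hereditary, $U$ and $V$ are invariant. We have $H\subseteq H_U$, so $U$ is nonempty and satisfies (O1). It satisfies (O2) because its infinite emitters lie in $H\cup B_H$.

A breaking vertex emits edges into $H$, so the initial vertex of any path in $U$ connects to $H$. Thus every vertex that does not connect to $H$ is in $H_V$. The infinite paths in $V$ avoid $H$, and the infinite emitters in $V$ lie outside $H\cup B_H$. Hence (a) gives (O1) for $V$, and (b) gives (O2) for $V$. By Lemma~\ref{lem:open}, $U$ is clopen.

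To find a point of $V$, start at a vertex outside $H$ and follow edges that end outside $H$ for as long as possible. If this never stops, the resulting infinite path is in $V$. Otherwise it stops at a vertex $w\notin H$ with $r(s^{-1}(w))\subseteq H$. Then $w$ is singular because $H$ is saturated, and $w\notin B_H$ by the definition of $B_H$. So the resulting finite path is in $V$.
\end{proof}

\section{Decomposability}

The two propositions combine to give the main theorem of \cite{CMMS}.

\begin{theorem}[{\cite[Theorem~5.2]{CMMS}}]\label{thm:main}
For any field $K$ and any graph $E$, these four statements are equivalent.
\begin{enumerate}[\rm(i)]
\item The algebra $L_K(E)$ is decomposable.
\item We have $A_K(G_E)=I(U)\oplus I(V)$ for some nonempty clopen invariant sets $U,V\subseteq\geo$.
\item Some nonempty proper hereditary saturated set $H\subseteq E^0$ has properties {\rm(a)} and {\rm(b)} of Proposition~\ref{prop:graph}.
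\item The space $\geo$ has a nonempty proper clopen invariant subset.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $L_K(E)$ with $A_K(G_E)$ by \eqref{eq:pi}. Proposition~\ref{prop:summands} gives (i)$\Rightarrow$(iv)$\Rightarrow$(ii)$\Rightarrow$(i), with $V=\geo\setminus U$ in the middle step. Proposition~\ref{prop:graph} is (iii)$\Leftrightarrow$(iv).
\end{proof}

\section{Other approaches}

We end by setting the argument beside earlier work. Nothing in this section is needed for Theorem~\ref{thm:main}.

The earlier proofs that we know of a decomposability criterion for $L_K(E)$, with $E$ arbitrary, are those of \cite{AN} and \cite{CMMS}. Each first shows that a direct summand is graded. In \cite{AN} this comes from the theorem that ideals generated by idempotents are graded, and in \cite{CMMS} from the theorem that idempotent ideals are graded (see \cite{AAS}). Each then applies the classification of graded ideals by pairs $(H,S)$ with $S\subseteq B_H$ (\cite{Tomforde,AAS}). After that, \cite[Propositions~4.5 and~4.6]{AN} use inductions on paths and the recursive formula for the join of two pairs. In \cite{CMMS} the whole lattice is instead carried over to $\geo$ (Theorem~3.3, Lemmas~3.4--3.8 and Corollary~3.9 there), and its closed members are then identified (Proposition~4.1 there).

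There are now other results on the first of these steps. Annihilator ideals of $L_K(E)$, and hence direct summands, are graded (\cite[Theorem~3.3]{GR}; see also \cite{Vas}). Central idempotents of any $\mathbb Z$-graded ring have degree zero \cite{Oinert}, which covers the unital case. These results still leave the passage from a graded ideal to a set of vertices or of units. Proposition~\ref{prop:summands} makes both steps unnecessary, since it produces the set of units directly. Gradedness of the summands becomes a consequence: the homogeneous components of $f$ are its restrictions to the level sets of the middle coordinate, so they lie in $I(U)$ whenever $f$ does.

The closest relative of Lemma~\ref{lem:product} is in the proof of \cite[Theorem~4.4]{RH}, which streamlines Steinberg's primeness criterion from \cite{St2}. There an ideal $P$ is restricted to an ideal $P_u$ of the isotropy group algebra at a unit $u$, and the identity $(PQ)_u=P_uQ_u$ is used. For $G_E$ that group algebra is $K$ or $K[t,t^{-1}]$. Our lemma computes one leading coefficient and so does not need these restrictions to be set up. In Section~\ref{sec:open}, the set $U$ built from $H$ is the set $U_{H,B_H}$ of \cite{CMMS}, and the local arguments have counterparts in Sections~3 and~4 of that paper. The saving comes from treating $U$ and its complement alike, so that neither a lattice isomorphism nor a separate study of closed sets is required.

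\begin{remark}
The injectivity of \eqref{eq:pi} is usually deduced from the graded uniqueness theorem. A routine normal form argument shows that no ideal theory is hidden there either. Let $0\neq a=\sum_ic_i\alpha_i\beta_i^*$, with all $|\beta_i|\le N$. Apply $\alpha\beta^*=\sum_{s(e)=r(\beta)}(\alpha e)(\beta e)^*$ whenever $|\beta|<N$ and $r(\beta)$ is regular, and collect terms. We may then assume that the pairs $(\alpha_i,\beta_i)$ are distinct, that $c_i\neq0$, and that $|\beta_i|=N$ whenever $r(\beta_i)$ is regular.

Choose $i$ with $|\beta_i|$ least. Let $x=r(\beta_i)$ if this vertex is singular, and let $x\in Z(r(\beta_i))$ be arbitrary otherwise. Suppose that $\gamma:=(\alpha_ix,|\alpha_i|-|\beta_i|,\beta_ix)$ lies in $Z(\alpha_j,\beta_j)$. In both cases $|\beta_j|\le|\beta_i|$, so $\beta_j=\beta_i$ by minimality. The middle coordinate gives $|\alpha_j|=|\alpha_i|$, so $\alpha_j=\alpha_i$ and $j=i$. Hence $\pi(a)(\gamma)=c_i\neq0$.
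\end{remark}

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, London, 2017.

\bibitem{AA} G. Abrams and G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra \textbf{293} (2005), 319--334.

\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{AN} G. Aranda Pino and A. Nasr-Isfahani, \emph{Decomposable Leavitt path algebras for arbitrary graphs}, Forum Math. \textbf{27} (2015); arXiv:1603.04985.

\bibitem{CFST} L. O. Clark, C. Farthing, A. Sims and M. Tomforde, \emph{A groupoid generalisation of Leavitt path algebras}, Semigroup Forum \textbf{89} (2014), 501--517.

\bibitem{CMMS} L. O. Clark, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez and M. Siles Molina, \emph{Using Steinberg algebras to study decomposability of Leavitt path algebras}, Forum Math. \textbf{29} (2017); arXiv:1603.01033. (Numbering follows the arXiv version.)

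\bibitem{CS} L. O. Clark and A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 2062--2075.

\bibitem{GR} D. Gon\c{c}alves and D. Royer, \emph{A note on the regular ideals of Leavitt path algebras}, J. Algebra Appl. \textbf{21} (2022).

\bibitem{Hong} J. H. Hong, \emph{Decomposability of graph $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{133} (2005), 115--126.

\bibitem{Oinert} J. \"Oinert, \emph{Central idempotents in group-graded rings}, arXiv:2605.20008.

\bibitem{Rigby} S. W. Rigby, \emph{The groupoid approach to Leavitt path algebras}, arXiv:1811.02269.

\bibitem{RH} S. W. Rigby and T. van den Hove, \emph{A classification of ideals in Steinberg and Leavitt path algebras over arbitrary rings}, arXiv:2103.02712.

\bibitem{St1} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. \textbf{223} (2010), 689--727.

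\bibitem{St2} B. Steinberg, \emph{Prime \'etale groupoid algebras with applications to inverse semigroup and Leavitt path algebras}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1802.01550.

\bibitem{Tomforde} M. Tomforde, \emph{Uniqueness theorems and ideal structure for Leavitt path algebras}, J. Algebra \textbf{318} (2007), 270--299.

\bibitem{Vas} L. Va\v{s}, \emph{Annihilator ideals of graph algebras}, arXiv:2203.10987.

\end{thebibliography}

\end{document}
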